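# A short proof of the affine transition formula for involution Stanley symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and Zhang proved a transition formula for affine involution Stanley symmetric functions, using two computer-assisted theorems about atoms. We give a short proof by hand. We define Chevalley operators on permutations and on involutions, and show that both obey the same Leibniz rule. The formula then follows by induction on rank. No description of the atoms is needed.

## 1. The theorem

Fix $n\ge2$; for $n=1$ the theorem reads $0=0$. Congruences are modulo $n$, and a *translate* is a translate by a multiple of $n$.

Let $W=\tilde S_n$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. For $i<j$ with $i\not\equiv j$, the reflection $t_{ij}$ exchanges $i+mn$ and $j+mn$ for all $m$. The simple reflections are $s_k=t_{k,k+1}$, the length function is $\ell$, and $\circ$ is the Demazure product.

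Let $I=\{y\in W:y^2=1\}$. We give $W$ the Bruhat order and $I$ the induced order. Their covering relations are $\lessdot_W$ and $\lessdot_I$, and we drop the subscript when the poset is clear.

The set $\mathcal A(y)$ of *atoms* of $y\in I$ consists of the shortest $w\in W$ with $w^{-1}\circ w=y$. Put
$$\hat F_y=\sum_{w\in\mathcal A(y)}F_w,$$
where $F_w$ is Lam's affine Stanley symmetric function [L1], whose definition is recalled in §6.

### Moves

A *cycle* of $y\in I$ is a set $\{i,y(i)\}$. If $y(i)\equiv i$, then $y^2=1$ forces $y(i)=i$. So if two cycles are not translates of each other, their union has pairwise distinct residues. The *pattern* of $y$ on a finite $y$-stable set $E$ is $y|_E$ in one-line notation, after numbering $E$ increasingly as $1,2,\dots$.

A pair $y,z\in I$ is a *move with support $E$* if:

- $E$ has pairwise distinct residues and is stable under $y$ and $z$;
- $y$ and $z$ agree outside $E+n\mathbb Z$;
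- their patterns on $E$ form a row of Table 1.

| pattern of $y$ | pattern of $z$ | positions of $(i,j)$ in $E$ |
|---|---|---|
| 12 | 21 | (1,2) |
| 213 | 321 | (1,3), (2,3) |
| 132 | 321 | (1,2), (1,3) |
| 2143 | 4231 | (1,3), (1,4), (2,4) |
| 2143 | 3412 | (2,3) |
| 3412 | 4321 | (1,2), (1,4), (3,4) |

*Table 1.*

The last column defines the covering transformations of [In, HMP, M]. Let $i<j$ with $j\notin\{i,y(i)\}+n\mathbb Z$, and put $E=\{i,j,y(i),y(j)\}$. If the pattern of $y$ and the positions of $(i,j)$ appear together in a row, then $\tau^n_{ij}(y)$ is the corresponding $z$. Otherwise $\tau^n_{ij}(y)=y$.

This is [MZ, Definition 4.4], with its twelve diagrams grouped by outcome. That definition also covers $j\equiv y(i)$, a case that does not occur in the theorem. Set
$$\begin{aligned}
\Phi^-_r(y)&=\{z: y\lessdot_I z=\tau^n_{ir}(y)\text{ for some }i<r\text{ with }i\notin\{r,y(r)\}+n\mathbb Z\},\\
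\Phi^+_r(y)&=\{z: y\lessdot_I z=\tau^n_{rj}(y)\text{ for some }j>r\text{ with }j\notin\{r,y(r)\}+n\mathbb Z\}.
\end{aligned}$$

**Theorem 1** (Marberg–Zhang [MZ, Theorem 4.15]). *If $y\in I$ and $p\le q=y(p)$, then*
$$\sum_{z\in\Phi^-_p(y)}\hat F_z=\sum_{z\in\Phi^+_q(y)}\hat F_z .$$

### Previous work

Lam and Shimozono [LS] proved the transition formula for $F_w$. Hamaker, Marberg and Pawlowski [HMP] proved the formula for finite involutions. Chou and Hamaker [CH] recently extended that formula to $\mu$-involutions, building on its exchange lemma. Zhang [Z] treated affine fixed-point-free involutions.

The only proof of Theorem 1 known to me is the one in [MZ]. It starts from Marberg's descriptions of affine atoms and Bruhat covers [M]. It then proves a *covering property*, which decides when a cover of an atom is an atom, and a *toggling property*, which pairs off the remaining covers. Both proofs end in computer calculations, whose transcripts have 162 and 134 pages.

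### What is new

The contribution here is a new proof of Theorem 1 in full generality. It bypasses the covering and toggling properties, and uses no characterization of atoms, no classification of the covers in $I$, and no computer. Its one substantial step is Lemma 3, a Leibniz rule for involutions. The only outside inputs are the standard facts in §2 and the Lam–Shimozono formula, which we also reprove in §6.

The Leibniz rule for $W$ is the nilHecke relation of Kostant and Kumar [KK]. Marberg and Pawlowski [MP] used divided differences to prove a transition formula for symplectic Grothendieck polynomials. They induct downward from a longest element, which $\tilde S_n$ does not have. Our induction runs upward from the identity.

## 2. Standard facts

From now on $s=s_k$ and $K=\{k,k+1\}$. We call $s$ an *ascent* of $w$ if $w(k)<w(k+1)$, and a *descent* otherwise. We use the following fact about the Bruhat order on $W$ [BB, §8.3].

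**(F1)** If $i<j$, $i\not\equiv j$ and $w(i)<w(j)$, then $\ell(wt_{ij})\ge\ell(w)+1$. The inequality is strict if some $f$ satisfies $i<f<j$ and $w(i)<w(f)<w(j)$.

Let $P$ be either $W$ or $I$. Define an involution $u\mapsto u^s$ of $P$ as follows. For $P=W$, put $w^s=ws$. For $P=I$, put
$$y^s=\begin{cases}ys&\text{if }ys=sy,\text{ that is, if }y(K)=K,\\ sys&\text{otherwise.}\end{cases}$$
The next fact is classical for $W$ [BB, §2.2]. For $I$ it is due to Richardson and Springer [RS] in finite type, and to Hultman in all Coxeter groups [H1, Theorem 4.8], [H2, Lemmas 3.8 and 3.9].

**(F2)** The poset $P$ is graded. We have $u\lessdot u^s$ if $s$ is an ascent of $u$, and $u^s\lessdot u$ otherwise. If $u\le v$ and $s$ is a descent of $v$, then $u^s\le v$. If $s$ is also a descent of $u$, then $u^s\le v^s$.

Comparing ranks in (F2) shows that, *if $s$ is a descent of $v$, then*
$$u\lessdot v\iff\begin{cases}v=u^s&\text{when $s$ is an ascent of }u,\\ u^s\lessdot v^s&\text{when $s$ is a descent of }u.\end{cases}\tag{1}$$

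The rank function of $I$ is $\hat\ell=\frac12(\ell+\kappa)$, where $\kappa(y)$ counts the two-element cycles of $y$ up to translation. Indeed, at an ascent, passing from $y$ to $y^s$ adds $(1,1)$ or $(2,0)$ to $(\ell,\kappa)$.

Define linear maps $\partial_s:\mathbb ZP\to\mathbb ZP$ and $\alpha:\mathbb ZI\to\mathbb ZW$ by
$$\partial_su=\begin{cases}u^s&\text{if $s$ is a descent of }u,\\0&\text{otherwise,}\end{cases}
\qquad\quad \alpha(y)=\sum_{w\in\mathcal A(y)}w.$$
All we need to know about atoms is their usual recursion:
$$\partial_s\,\alpha=\alpha\,\partial_s.\tag{2}$$

To see this, note that $s\circ y\circ s=\max(y,y^s)$. This operation raises the rank by $0$ or $1$, and $y$ can be reached from the identity in $\hat\ell(y)$ such steps. So the reduced words of the atoms of $y$ are exactly the words that lead from $1$ to $y$ and raise the rank at every step. Such a word can end in $s$ only if $s$ is a descent of $y$. In that case, deleting the final $s$ from the words ending in $s$ gives exactly the words for $y^s$. This proves (2).

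## 3. Chevalley operators

A *weight* is a function $\lambda:\mathbb Z\to\mathbb Z$ of period $n$. We write $\lambda w$ for the weight $i\mapsto\lambda(w(i))$.

For $P=W$, every weight is *admissible* for every element. For $P=I$, a weight $\lambda$ is *admissible* for $y$ if $\lambda y=\lambda$.

If $\lambda$ is admissible for $y\in I$ and $s$ is a descent of $y$, then $\lambda s$ is admissible for $y^s$. This is immediate when $y^s=sys$. Otherwise $y(k)=k+1$, so $\lambda s=\lambda$, and it is again immediate.

For a move $y,z$ with support $E$, we always write
$$a=\min E,\qquad d=\max E,\qquad b=y(a),\qquad c=y(d).$$
The set $E$ is the disjoint union of the *left cycle* $\{a,b\}$ and the *right cycle* $\{c,d\}$, and $z(a)$ lies in the right cycle. Hence the translates of $E$ are exactly the orbits of $\langle y,z\rangle$ that are not cycles of $y$. In particular, $y$ and $z$ determine the *label* $(a,d)$ up to translation.

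The moves in the first four rows of Table 1 are called *merges*. In a merge $a\le b<c\le d$, and $z$ exchanges $a$ with $d$ and fixes the rest of $E$.

For $u\lessdot v$ in $P$ and $\lambda$ admissible for $u$, put
$$\gamma_\lambda(u,v)=\begin{cases}
\lambda(i)-\lambda(j)&\text{if }P=W\text{ and }v=ut_{ij}\text{ with }i<j,\\
\lambda(a)-\lambda(d)&\text{if }P=I\text{ and }u,v\text{ is a move with label }(a,d),\\
0&\text{if }P=I\text{ and }u,v\text{ is not a move.}
\end{cases}$$
Define
$$X_\lambda u=\sum_{v:\,u\lessdot v}\gamma_\lambda(u,v)\,v\in\mathbb ZP,$$
and extend linearly. The sum is finite because each rank of $P$ is finite.

**Theorem 2.** *If $y\in I$ and $\lambda y=\lambda$, then $X_\lambda\,\alpha(y)=\alpha(X_\lambda y)$ in $\mathbb ZW$.*

Theorem 1 will follow from this identity of formal sums by applying $w\mapsto F_w$.

## 4. The Leibniz rule

**Lemma 3.** *Let $P$ be $W$ or $I$, and let $\lambda$ be admissible for $u\in P$. Then*
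$$\partial_sX_\lambda u=X_{\lambda s}\,\partial_su+\bigl(\lambda(k)-\lambda(k+1)\bigr)u.\tag{3}$$

*Proof.* We reduce (3) to two statements.

> **(A)** If $s$ is an ascent of $u$, then $\gamma_\lambda(u,u^s)=\lambda(k)-\lambda(k+1)$.
>
> **(B)** If $u\lessdot v$ and $s$ is a descent of both, then $\gamma_\lambda(u,v)=\gamma_{\lambda s}(u^s,v^s)$.

Suppose $s$ is an ascent of $u$. By (1), the only cover of $u$ with descent $s$ is $u^s$, so (3) is (A).

Suppose $s$ is a descent of $u$. By (1), the map $v\mapsto v^s$ is a bijection from the covers of $u$ with descent $s$ to the covers of $u^s$ other than $u$. So (B) gives
$$\partial_sX_\lambda u=X_{\lambda s}u^s-\gamma_{\lambda s}(u^s,u)\,u.$$
By (A), $\gamma_{\lambda s}(u^s,u)=\lambda(k+1)-\lambda(k)$, and (3) follows.

For $P=W$, statement (A) is the definition. In (B), write $v=ut_{ij}$. Then $t_{ij}\ne s$, so $s(i)<s(j)$ and $vs=us\,t_{s(i),s(j)}$, which proves (B).

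Now let $P=I$, and write $y,z$ for $u,v$.

**Proof of (A).** If $\lambda(k)=\lambda(k+1)$, then $\lambda$ is constant on the orbits of $\langle y,y^s\rangle$, and both sides vanish.

Otherwise the cycles through $k$ and $k+1$ are not translates of each other, so their union $E$ has distinct residues. Marking the ascent with a bar, the possible patterns of $y$ and $y^s$ on $E$ are
$$1|2\to21,\quad 21|3\to321,\quad 1|32\to321,\quad 21|43\to3412,\quad 3|412\to4321,\quad 341|2\to4321.$$
Each is a move with $k$ in the left cycle and $k+1$ in the right cycle. This proves (A).

**Proof of (B).** There is nothing to prove if both sides vanish. After exchanging $(y,z,\lambda)$ with $(y^s,z^s,\lambda s)$ if necessary, we may therefore assume that:

- $y\lessdot z$ is a move with support $E$, and $\lambda(a)\ne\lambda(d)$;
- $s$ is an ascent of both $y$ and $z$, or a descent of both;
- $\lambda$ is admissible for $y$, and $\lambda s$ is admissible for $y^s$.

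It suffices to show that *$y^s,z^s$ is a move with label $(s(a),s(d))$.* We are free to replace $K$ by a translate.

*Case 1: $K\subseteq E$.* Table 1 contains exactly six common ascents or descents:

| patterns of $y,z$ | position of $k$ in $E$ | patterns of $y^s,z^s$ |
|---|---|---|
| 213, 321 | 1 | 123, 132 |
| 132, 321 | 2 | 123, 213 |
| 2143, 4231 | 1 | 1243, 1432 |
| 2143, 4231 | 3 | 2134, 3214 |
| 2143, 4231 | 2 | 3412, 4321 |
| 3412, 4321 | 2 | 2143, 4231 |

In the first four rows, discard the common fixed point of $y^s$ and $z^s$. Every row then gives a move with label $(s(a),s(d))$.

From now on no translate of $K$ is contained in $E$, so $s$ is increasing on $E$.

*Case 2: $K+n\mathbb Z$ misses $E$, or neither $y$ nor $z$ preserves $K$.* Then $y$ and $z$ are both conjugated by $s$, or both multiplied by $s$, and the latter happens only when $s$ fixes $E$ pointwise. Either way, $y^s,z^s$ is a move with support $s(E)$ and the same patterns.

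In the remaining situation we may take $K=\{e,f\}$ with $e\in E$ and $f\notin E$, and one of $y,z$ preserves $K$. That involution also preserves $E$, so it fixes $e$ and $f$. Thus $s$ is an ascent of both $y$ and $z$. The move is a merge, since the last two rows of Table 1 have no fixed points. In the last two cases we use the symmetry $i\mapsto-i$, which preserves the Bruhat order and the set of moves, and exchanges left and right cycles.

*Case 3: $y$ fixes $e$ and $f$.* By symmetry assume $e=a=b$. Since $K$ is a cycle of $y^s$ and $\lambda s$ is admissible for $y^s$, we have
$$\lambda(f)=\lambda(a)\ne\lambda(d)=\lambda(c).$$
Hence $f\notin E+n\mathbb Z$, and so $z(f)=f$. Since $z(a)=d>f$ and $s$ is an ascent of $z$, we get $f=a-1$. Now $y^s=ys$ has the cycles $\{a-1,a\}$ and $\{c,d\}$, and $z^s=szs$ is their merge. Its label is $(a-1,d)=(s(a),s(d))$.

*Case 4: $z$ fixes $e$ and $f$.* We show that this contradicts $y\lessdot_I z$. By symmetry assume $e=b>a$. Since $z$ fixes $f$ and $f\not\equiv b$, there are two possibilities:

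- $f\notin E+n\mathbb Z$ and $y(f)=f$;
- $f\equiv c$ and $y(f)=f+d-c$.

In both, $y(f)\ge f\ge b-1\ge a=y(b)$. As $s$ is an ascent of $y$, this forces $f=b+1$. Since $f\notin E$, we obtain
$$b<f<c\qquad\text{and}\qquad y(b)<y(f)<d=y(c).$$
If $c=d$, then $z=y\,t_{bc}\,t_{ab}$, through the patterns $213,231,321$. If $c<d$, then $z=y\,t_{bc}\,t_{ab}\,t_{cd}$, through the patterns $2143,2413,4213,4231$.

By (F1), every step increases the length, and the first increases it by at least $2$. So either $\ell$ grows by at least $3$ and $\kappa$ is unchanged, or $\ell$ grows by at least $4$ and $\kappa$ drops by $1$. In both cases $\hat\ell(z)-\hat\ell(y)>1$, a contradiction. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* We use induction on $\hat\ell(y)$. Put $\Delta=X_\lambda\alpha(y)-\alpha(X_\lambda y)$. For every simple reflection $s$, equation (2) and the two Leibniz rules (3) give
$$\partial_s\Delta=X_{\lambda s}\,\alpha(\partial_sy)-\alpha(X_{\lambda s}\,\partial_sy),$$
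because the two terms $(\lambda(k)-\lambda(k+1))\alpha(y)$ cancel. The right side vanishes trivially if $s$ is an ascent of $y$, and by induction if $s$ is a descent.

Every $w\ne1$ has a descent $s$, and the coefficient of $w$ in $\Delta$ equals the coefficient of $ws$ in $\partial_s\Delta=0$. The identity does not occur in $\Delta$, since all its terms have length $\hat\ell(y)+1$. Hence $\Delta=0$. ∎

*Proof of Theorem 1.* Let $\lambda$ be the indicator function of $\{p,q\}+n\mathbb Z$, which is admissible for $y$. For $y\lessdot_I z$, the coefficient $\gamma_\lambda(y,z)$ is $1$ if $y,z$ is a move with left cycle $\{p,q\}$ for some choice of support. It is $-1$ if $y,z$ is a move with right cycle $\{p,q\}$, and it is $0$ otherwise.

In each row of Table 1, every listed pair $(i,j)$ has $i$ in the left cycle and $j$ in the right cycle. Each row also lists a pair in which $i$ is the largest element of the left cycle, and a pair in which $j$ is the smallest element of the right cycle. So the covers with coefficient $1$ form $\Phi_q^+(y)$, and those with coefficient $-1$ form $\Phi^-_p(y)$. Theorem 2 therefore reads
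$$\sum_{w\in\mathcal A(y)}X_\lambda w=\sum_{z\in\Phi_q^+(y)}\alpha(z)-\sum_{z\in\Phi_p^-(y)}\alpha(z).\tag{4}$$

Let $F$ be the linear map $w\mapsto F_w$. The Lam–Shimozono formula [LS, Theorem 7] says that, for all $w\in W$ and $r\in\mathbb Z$,
$$\sum_{i<r,\ w\lessdot wt_{ir}}F_{wt_{ir}}=\sum_{j>r,\ w\lessdot wt_{rj}}F_{wt_{rj}}.$$
By linearity in the weight, this is equivalent to
$$F(X_\mu w)=0\qquad\text{for all }w\in W\text{ and all weights }\mu.\tag{5}$$
Apply $F$ to (4). The left side becomes $0$ and $\alpha(z)$ becomes $\hat F_z$, which proves the theorem. ∎

**Remark.** Identity (4) also gives the finite formula of [HMP]. Suppose $y\in S_{n-1}$ and $1\le p\le q<n$. Send $w$ to its Schubert polynomial $\mathfrak S_w$ if $w\in S_n$, and to $0$ otherwise. Write $\hat{\mathfrak S}_z$ for the image of $\alpha(z)$. Monk's rule turns (4) into
$$\Bigl(\sum_{r\in\{p,q\}}x_r\Bigr)\hat{\mathfrak S}_y=\sum_{z\in\Phi_q^+(y)\cap S_n}\hat{\mathfrak S}_z-\sum_{z\in\Phi_p^-(y)\cap S_n}\hat{\mathfrak S}_z.$$

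## 6. Appendix: the Lam–Shimozono formula

The proof in [MZ] also takes (5) as known. For completeness we derive it from (3), by a nilHecke computation that is essentially Lam's [L2].

For a proper subset $J\subsetneq\mathbb Z/n\mathbb Z$, let $w_J$ be the product of the $s_i$ with $i\in J$, ordered so that $s_{i+1}$ is to the left of $s_i$ whenever both occur. These are the cyclically decreasing elements. By definition, the coefficient of $x_1^{m_1}\cdots x_r^{m_r}$ in $F_w$ counts the length-additive factorizations $w=w_{J_1}\cdots w_{J_r}$ with $|J_i|=m_i$.

Let $\partial_J$ be the product of the operators $\partial_{s_i}$ on $\mathbb ZW$, taken in the same order as in $w_J$. Put $h_m=\sum_{|J|=m}\partial_J$, so that $h_0=1$ and $h_m=0$ for $m\ge n$. The coefficient above is the coefficient of the identity in $h_{m_1}\cdots h_{m_r}w$.

Let $N\subseteq\mathbb ZW$ be the span of all the elements $X_\mu w$. The identity has coefficient $0$ in every element of $N$. So (5) follows once we show that $h_mN\subseteq N$ for $0<m<n$.

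For $i\in J$, let $i'$ be the first of $i-1,i-2,\dots$ that is not in $J$. The letters to the right of $s_i$ in $w_J$, applied in order from left to right, fix $i+1$ and carry $i$ to $i'+1$. Iterating (3) therefore gives
$$\partial_JX_\mu=X_{\mu w_J^{-1}}\,\partial_J+\sum_{i\in J}\bigl(\mu(i'+1)-\mu(i+1)\bigr)\partial_{J\setminus\{i\}}.$$
Sum this over all $J$ of size $m$. For a fixed set $B=J\setminus\{i\}$, the index $i$ runs over the complement of $B$, and $i\mapsto i'$ permutes that complement cyclically. So the total coefficient of $\partial_B$ is zero. Thus $h_mX_\mu=\sum_{|J|=m}X_{\mu w_J^{-1}}\partial_J$, whose image lies in $N$. ∎
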